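# Proof of the light-cone butterfly effect in weakly noisy and in pulsed classical Heisenberg chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a localised perturbation of the classical Heisenberg chain at infinite temperature grows exponentially and spreads ballistically. We prove both properties for the infinite chain when its spins receive random rigid rotations at an arbitrarily small rate. These rotations are isometries, so all stretching comes from the exchange. We show that the velocity-dependent Lyapunov exponent exists, is concave, and is positive inside a cone with nonzero butterfly speed. For the full nonlinear dynamics, the classical out-of-time-ordered commutator (OTOC) becomes of order one along every ray in this cone, however small the initial perturbation. We also prove growth and ballistic de-correlation in a noise-free, spin-conserving chain with pulsed exchange. The noise-free chain with constant exchange remains open.

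***Introduction :*** A chaotic many-body system is expected to amplify a small local disturbance and to carry it outwards at a finite speed. Das *et al.* [1] observed both effects numerically in the classical Heisenberg chain. They used the de-correlation of two nearby copies as a classical OTOC, and found a Lyapunov exponent near $0.49J$ and a butterfly speed near $1.64J$. The ordinary spin correlator showed no ballistic front. Their data are organised by a velocity-dependent Lyapunov exponent [2,3], and the picture has since been extended to other temperatures, lattices and interaction ranges [4].

This picture rests on simulations and approximate theories. Classical Lieb–Robinson bounds [5] limit growth and spreading from above, but do not show that either occurs. Positive Lyapunov exponents have been proved for several noisy systems of finite dimension [6], and recently for the standard map at large parameter [7]. These results do not address a front in an infinite system. We know of no earlier proof of such a front in a Heisenberg chain, with or without noise.

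Here we give proofs for two versions of the chain. The first is the model of [1] with an arbitrarily dilute noise, and needs no large parameter. The second is deterministic and uses long pulses.

Several ideas are borrowed. Ledrappier, Shub, Simó and Wilkinson [8] used Haar rotations to compute Lyapunov exponents for maps of a single sphere. The average over phases goes back to Herman and to Avila and Bochi [9], and Sadel [10] extended it to higher dimension. There all coordinates are rotated together, whereas we rotate a small random fraction. We also use almost superadditivity [11], a radial argument of Brudnyi and Ganzburg [12], and a random affine recursion [13]. The reduction to a light ray in the pulsed chain is familiar from circuit models [14].

***The Heisenberg chain with rare rotations :*** Unit vectors $\mathbf S_x$, $x\in\mathbb Z$, precess according to

$$\dot{\mathbf S}_x=J\,\mathbf S_x\times(\mathbf S_{x-1}+\mathbf S_{x+1}).\tag{1}$$

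The noise acts at the ticks of a clock whose period is at most $1/(10J)$. We take this period as the unit of time, so that $0<J\le 1/10$.

Each point $(x,t)$ with integer $t\ge0$ is *marked* independently with probability $p\in(0,1]$. At a marked point the spin is rotated by an independent Haar-distributed element of $SO(3)$. The model of [1] is the case $p=0$.

Initially the spins are independent and uniform. This infinite-temperature measure is preserved by (1) and by any fixed rotations. The spins at each time therefore have this law, even conditionally on all the marks. Averages $\langle\cdot\rangle$, probabilities $\mathbb P$ and $L^2$ norms $\|\cdot\|_2$ include the noise. Constants $c,C>0$ depend only on $J$ unless stated otherwise.

The flow acts unitarily on $L^2$ observables. Averaging over the noise of one tick gives the operator $\prod_x(1-p+pE_x)$, where $E_x$ integrates over $\mathbf S_x$. Its norm on mean-zero observables is $1-p$. By the Markov property,

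$$|\mathrm{Cov}(A,A')|\le(1-p)^h\|A\|_2\|A'\|_2\tag{2}$$

whenever $A$ depends on the history up to time $t$, and $A'$ on the spins at time $t+h$ and the later noise. In particular, $C(x,t)=\langle\mathbf S_x(t)\cdot\mathbf S_0(0)\rangle$ obeys $|C(x,t)|\le(1-p)^t$ for every $x$.

***Classical OTOC and its linearisation :*** Two copies $a,b$ receive the same noise. Initially they differ only at the origin, by an angle $\varepsilon\in(0,\pi/2]$ in a uniformly random direction. Each copy is then in equilibrium. The classical OTOC is

$$D(x,t)=1-\langle\mathbf S^a_x(t)\cdot\mathbf S^b_x(t)\rangle=\tfrac12\langle|\mathbf S^a_x(t)-\mathbf S^b_x(t)|^2\rangle .$$

By global rotation symmetry, the choice of direction made in [1] gives the same $D$. As $\varepsilon\to0$, the difference of the copies divided by $\varepsilon$ tends to a tangent vector $\mathbf z$. Between ticks it obeys

$$\dot{\mathbf z}_x=J\,\mathbf z_x\times(\mathbf S_{x-1}+\mathbf S_{x+1})+J\,\mathbf S_x\times(\mathbf z_{x-1}+\mathbf z_{x+1}).\tag{3}$$

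For $q'=(x',t')$ earlier than $q=(x,t)$, define the propagator $G(q,q')=\partial\mathbf S_x(t)/\partial\mathbf S_{x'}(t')$, a map between tangent planes. It runs from just after tick $t'$ to just before tick $t$. Put $W(q,q')=\ln\|G(q,q')\|$ and $o=(0,0)$.

Rotations preserve $|\mathbf z_x|$, and (3) changes it at a rate of at most $J(|\mathbf z_{x-1}|+|\mathbf z_{x+1}|)$. With $\|\mathbf z\|^2=\sum_x|\mathbf z_x|^2$, this gives the usual bounds [5]

$$\big|\ln\|\mathbf z(t)\|\big|\le2Jt,\qquad W(q,q')\le2J(t-t')\cosh k-k|x-x'|\quad(k\ge0).\tag{4}$$

Integrating along the initial arc shows that $D$ decays exponentially on rays with $|x|/t>3.02J$.

***Results :*** The first three theorems hold for every $p>0$. Times are integers.

**Theorem 1 (growth).** *Let $\lambda_0=pJ^2/60$. On the infinite chain, and on every ring of $N\ge4$ sites,*

$$\langle\ln\|\mathbf z(t)\|\rangle\ge\lambda_0t\qquad\text{for all }t\ge0 .$$

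**Theorem 2 (light cone).** *There is a non-random, finite, even, concave function $\lambda$ on $\mathbb R$ such that*

$$t^{-1}\ln|\mathbf z_x(t)|\to\lambda(v)\quad\text{in }L^1\qquad\text{as }t\to\infty,\ x/t\to v .$$

*It satisfies $\lambda(0)\ge\lambda_0$. Its unique positive zero, the butterfly speed $v_b$, obeys*

$$\frac{c\,p}{\ln(2/p)}\le v_b\le3.02J .$$

*For large $|v|$, $-\lambda(v)$ lies between two positive multiples of $|v|\ln|v|$.*

Thus typical samples grow, and the effect is not due to rare configurations. The last statement shows that a parabola, which fits the data of [1], cannot be the exact profile for any $p>0$.

**Theorem 3 (finite perturbations).** *Let $|v|<v_b$ and $0<\kappa<\lambda(v)$. Along any sequence with $x/t\to v$,*

$$\lim_{\eta\to0}\ \limsup_{t\to\infty}\ \sup_{e^{-\kappa t}\le\varepsilon\le\pi/2}\mathbb P\big(|\mathbf S^a_x(t)-\mathbf S^b_x(t)|<\eta\big)=0 .$$

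*In particular, for each fixed $\varepsilon$, $\liminf D(x,t)$ is at least a positive constant that does not depend on $\varepsilon$.*

For the last result we remove the noise and pulse the exchange. During $(t,t+1)$, only the bonds $(x,x+1)$ with $x+t$ even are switched on. The unit of time is now the pulse length. This dynamics is deterministic, isotropic and spin conserving.

**Theorem 4 (pulsed chain).** *Let $J\ge33$. On the ray $x=t$ the following hold.*

1. *$\ln|\mathbf z_t(t)|$ is a sum of $t$ independent, identically distributed variables with finite nonzero variance and mean $\lambda_L\ge\ln(J/12e)>0$.*
2. *$\langle|\mathbf z_t(t)|^2\rangle=e^{2\lambda_Dt}$ exactly, with $\lambda_D>\lambda_L$.*
3. *The conclusion of Theorem 3 holds for $0<\kappa<\lambda_L$, while $C(t,t)$ decays exponentially.*

We now prove these statements in order.

***Exponential growth :*** Fix the marks. At a marked point, compose the rotation with a rotation through an angle $\theta$ about the spin itself. The trajectory does not change, but the tangent vector at that point turns through $\theta$. The law of the sample does not change either, because the new rotation is still Haar distributed given the past. We may therefore insert independent uniform *phases* $\theta$ at marked points and average over them along a fixed trajectory.

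Work first on a ring. Give each tangent plane an orthonormal frame that precesses with its spin and is carried along by the original rotations. Identify $\mathbf S_x\times$ with multiplication by $i$, so that $\mathbf z_x$ becomes a complex number $\psi_x$.

The orthogonal projection from the plane at $y$ to the plane at $x$ has the form $\psi\mapsto H_{xy}\psi+K_{xy}\bar\psi$. Its norm is $1$ and its determinant is $\mathbf S_x\cdot\mathbf S_y$, so

$$|K_{xy}|=\tfrac12(1-\mathbf S_x\cdot\mathbf S_y).$$

Keep these entries for neighbouring sites and set all others to zero. The reverse projection is the transpose, so $H$ is Hermitian and $K$ is symmetric. Equation (3) becomes

$$\dot\psi=iJ(H\psi+K\bar\psi).\tag{5}$$

Write $\psi(t)=X\psi(0)+\bar Y\bar\psi(0)$. Then $\dot X=iJ(HX+KY)$ and $\dot Y=-iJ(\bar HY+\bar KX)$. These equations conserve $X^\dagger X-Y^\dagger Y$ for arbitrary initial matrices.

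Let $\psi\mapsto\alpha_n\psi+\beta_n\bar\psi$ be the solution of (5) over $(n-1,n)$. It sends $Z=YX^{-1}$ to

$$Z'=(\bar\beta_n+\bar\alpha_nZ)(\alpha_n+\beta_nZ)^{-1}.\tag{6}$$

For any $\|Z\|<1$, the conservation law shows that $\alpha_n+\beta_nZ$ is invertible and that

$$(\alpha_n+\beta_nZ)^\dagger(1-Z'^\dagger Z')(\alpha_n+\beta_nZ)=1-Z^\dagger Z .$$

Hence $\|Z'\|<1$. With $\Phi(Z)=-\frac12\ln\det(1-Z^\dagger Z)\ge0$, the increment of $\ln|\det X|$ is

$$\ln|\det(\alpha_n+\beta_nZ)|=\Phi(Z')-\Phi(Z).\tag{7}$$

The phases leave $|\det X|$ unchanged and send $Z$ to $\zeta Z\zeta$. Here $\zeta$ is diagonal, with entries $e^{-i\theta}$ at marked sites and $1$ elsewhere.

Now let the marked entries range over the closed unit disc. Starting from $Z=0$, the recursion keeps $\|Z\|<1$ and is holomorphic in these entries. The left side of (7) is therefore harmonic in each of them. Its average over the phases equals its value when all of them vanish.

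So we may compute with the process in which *each mark erases a row and a column of $Z$*. Let $Z_n$ and $Z_n^+$ be its values just before and after tick $n$. Summing (7) and dropping the final nonnegative term gives

$$\langle\ln|\det X(t)|\rangle\ge\sum_{n=1}^t\langle\Phi(Z_n)-\Phi(Z_n^+)\rangle .$$

Erasure cannot increase any singular value, and $-\ln(1-s^2)-s^2$ increases with $s$. Therefore

$$\Phi(Z_n)-\Phi(Z_n^+)\ge\tfrac12\big(\|Z_n\|_{\rm HS}^2-\|Z_n^+\|^2_{\rm HS}\big).$$

The marks at tick $n$ are independent of $Z_n$ and erase each entry with probability at least $p$. Setting $y_n=\langle\|Z_n\|^2_{\rm HS}\rangle/N$, with $y_0=0$, we obtain

$$\langle\ln|\det X(t)|\rangle\ge\frac{Np}{2}\sum_{n=1}^ty_n .\tag{8}$$

It remains to show that the exchange keeps replenishing $Z$. A symplectic map with singular values $e^{\pm r_j}$ has blocks $\alpha,\beta$ with singular values $\cosh r_j,\sinh r_j$ [10]. Thus $\|\alpha_n\|+\|\beta_n\|\le e^{2J}$. Solving (6) for $\bar\beta_n$ gives

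$$\|\beta_n\|_{\rm HS}\le e^{2J}\big(\|Z_n\|_{\rm HS}+\|Z_{n-1}\|_{\rm HS}\big).\tag{9}$$

Expand a nearest-neighbour entry of $\beta_n$ in the Dyson series of (5). The first-order term is $iJ\int K_{xy}\,dt$, and $|\dot K_{xy}|\le4J$ because each frame turns at a rate of at most $2J$. The second-order term vanishes for $N\ge4$. The remainder is at most $\sum_{j\ge3}(2J)^j/j!\le\frac32J^3$. Since $\langle|K_{xy}|^2\rangle=1/3$,

$$\|(\beta_n)_{xy}\|_2\ge J/\sqrt3-2J^2-\tfrac32J^3\ge J/3 .$$

There are $2N$ such entries, so (9) yields $y_n+y_{n-1}\ge e^{-4J}J^2/9$. As $e^{-0.4}/36>1/60$, the right side of (8) is at least $N\lambda_0t$.

Hadamard's inequality and translation invariance now give $\langle\ln\|Xe_0\|\rangle\ge\lambda_0t$, where $e_0$ is the basis vector at the origin. For the initial direction $e^{i\varphi}$ we have $\|\mathbf z(t)\|=\|Xe_0+e^{-2i\varphi}\bar Ye_0\|$. By subharmonicity, the average of its logarithm over $\varphi$ is at least $\ln\|Xe_0\|$.

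This proves Theorem 1 on rings. At fixed $t$ the ring solutions converge locally to the infinite one, and (4) justifies passing to the limit. ∎

***Joining propagators :*** To locate the growth in space, we must rule out destructive interference between paths.

**Lemma 1.** *Let $q_0,q_1,q_2$ have strictly increasing times, with $q_1$ marked. Conditionally on the marks, for $0<s\le1$,*

$$\mathbb P\big(\|G(q_2,q_0)\|<s\,\|G(q_2,q_1)\|\,\|G(q_1,q_0)\|\big)\le\sqrt s .$$

*Proof.* Vary only the phase at $q_1$. In the chain rule at that time, only the term passing through $q_1$ changes. Take the matrix element of $G(q_2,q_0)$ between the top singular vectors of the two factors. It has the form

$$\text{constant}+\|G(q_2,q_1)\|\,\|G(q_1,q_0)\|\cos(\theta-\theta_0).$$

A cosine of a uniform angle lies in a given interval of length $2s$ with probability at most $(2/\pi)\arcsin\sqrt s\le\sqrt s$. ∎

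**Lemma 2.** *For $d\ge0$, $\ \|W((d,1),o)\|_2\le C(1+d)\ln(2+d)$.*

*Proof.* Only the noise-free flow enters, and (4) bounds $W$ from above. Write

$$\mathbf S_x=(\cos\vartheta_x\cos\varphi_x,\ \cos\vartheta_x\sin\varphi_x,\ \sin\vartheta_x),\qquad|\vartheta_x|\le\pi/2,\quad|\varphi_x|\le\pi .$$

Let $f=\partial S^z_d(1)/\partial\varphi_0$, so that $\ln|f|\le W((d,1),o)$. When all angles vanish, (3) describes ferromagnetic spin waves, and $f(0)=\mathrm{Im}[i^de^{-2iJ}]\,\mathcal J_d(2J)$, where $\mathcal J_d$ is a Bessel function. Hence $|f(0)|\ge c^{d+1}/d!$.

By Gronwall's inequality in the supremum norm, there is $\rho>0$ such that complex angles with imaginary parts below $2\rho$ give a solution of (1) with $|\mathbf S_x|\le2$ up to time $1$. In the Dyson series, crossing $j$ sites takes at least $j$ steps. First derivatives across $j$ sites are therefore at most $C^{j+1}/j!$ on this complex domain. In particular, $|f|\le e^L|f(0)|$ there, with $L=C(d+1)\ge1$.

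Let $f_n$ be $f$ with the angles at $|x|>n$ set to zero, where $n>d$. The same derivative bound and Cauchy's estimate in $\varphi_0$ give $|f-f_n|\le Ce^{-(n-d)}$ for real angles.

We use Cartan's estimate [15], transferred conformally from a disc to a strip. If $F$ is holomorphic and $|F|\le e^L|F(0)|$ on $|\mathrm{Im}\,w|<\rho$, then

$$\big|\{w\in[0,1]:|F(w)|\le e^{-uL}|F(0)|\}\big|\le Ce^{-cu},$$

with constants depending only on $\rho$.

Apply this to $f_n$ on each ray from the origin to the boundary of the box of $4n+2$ angles. The conditional density of the radial parameter $w\in[0,1]$ is proportional to $w^{4n+1}\prod_x\cos(w\vartheta_x)$. This is a product of $6n+2$ nonnegative concave functions. Bounding each factor below by a tent function peaked at the maximum of the product shows that the density is at most $6n+3$.

Choose $n$ of order $(1+u)(1+d)^2$, large enough that $|f-f_n|\le\frac12e^{-uL}|f(0)|$. Then

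$$\mathbb P\big(|f|\le\tfrac12e^{-uL}|f(0)|\big)\le C(1+u)(1+d)^2e^{-cu}.$$

Integrating this tail and using the lower bound on $|f(0)|$ proves the lemma. ∎

***The light cone :*** Let $\hat q$ be the first marked point at or to the right of $q$, at the same time. The field $V(q,q')=W(\hat q,\hat q')$ is stationary in space and time. By Lemma 1,

$$V(q_2,q_0)\ge V(q_2,q_1)+V(q_1,q_0)-\xi,\qquad\xi\ge0,\quad\mathbb P(\xi>u)\le e^{-u/2}.\tag{10}$$

The shifts $\hat q-q$ are geometric with mean below $1/p$. Join unit time steps along a straight line, using (10) and Lemma 2 from below and (4) from above. This gives

$$\|V((x,t),o)\|_2\le C\,t\,\ell\ln(2\ell),\qquad\ell=|x|/t+1/p.\tag{11}$$

*Convergence of the mean.* By (10), $\langle V((x,t),o)\rangle-2$ is superadditive in $(x,t)$. Fekete's lemma gives a limit $\lambda(w)$ of $\langle V\rangle/t$ on each ray of rational slope $w$. This limit is concave and locally bounded, so it extends continuously to $\mathbb R$.

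For a general sequence with $x/t\to v$, choose a rational $w$ within $\delta$ of $v$. Compare $(x,t)$ with lattice points on the ray $w$ at times close to $(1\pm\delta)t$. The connecting segments have bounded slope, so by (11) they cost $O(\delta t)$. Letting $\delta\to0$ gives $\langle V\rangle/t\to\lambda(v)$.

*Convergence in $L^1$.* Cut the segment from $o$ to $(x,t)$ into blocks of durations $m_j\in[m,2m)$, rounding the endpoints to the lattice. Let $V_j$ be the value of $V$ across block $j$. Given $\delta>0$, for large $m$ and then large $t$,

$$\langle V_j\rangle\ge(\lambda(v)-\delta)m_j,\qquad\mathrm{Var}(V_{j+1}+\dots+V_{j+k})\le C_{m,p,v}\,k .\tag{12}$$

The variance bound follows from (2) and (11).

Joining the blocks by (10), the negative part of $V/t-\lambda(v)$ has mean at most $\delta+2/m+o(1)$. Since $\langle V\rangle/t\to\lambda(v)$, it follows that $V/t\to\lambda(v)$ in $L^1$. The sequence was arbitrary, so the convergence is uniform for bounded slopes.

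The event that both endpoints are marked has probability $p^2$. It is independent of $W$, and on it $V=W$. Hence $W/t\to\lambda(v)$ in $L^1$ too. Also $W+\ln|\cos\varphi|\le\ln|\mathbf z_x(t)|\le W$ with $\varphi$ uniform, which gives the limit in Theorem 2. Reflection symmetry makes $\lambda$ even, so its maximum is $\lambda(0)$.

*Positivity.* Fix $0<\delta<\lambda_0$, and let $x_*$ be the leftmost maximiser of $W((x,t),o)$ over $|x|\le t$. By (4), the other sites contribute at most $1$ to $\|\mathbf z\|^2$, and $\ln\|\mathbf z\|\le2Jt$. Theorem 1 then implies that

$$W((x_*,t),o)\ge(\lambda_0-\delta)t$$

with probability bounded away from zero for large $t$. Requiring $o$ and $(x_*,t)$ to be marked multiplies this probability by $p^2$. Along a subsequence we can also require $|x_*-vt|\le\delta t$ for one fixed $v$, and the probability stays bounded away from zero.

Set $h=\lceil\ln^2t\rceil$ and apply (10) along the points

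$$o,\qquad q_1=(x_*,t),\qquad q_2=(x_*,t+h),\qquad q_3=(\lfloor vt\rfloor,\ t+h+\lceil\delta t\rceil).$$

The two errors $\xi$ and $|V(q_2,q_1)|$ are $o(t)$ in probability. Indeed, their maxima over all $2t+1$ possible values of $x_*$ have $L^2$ norm $O(h\sqrt t)$.

Let $C_1=1+\max_{|w|\le2}|\lambda(w)|$. For fixed $x$ with $|x-vt|\le\delta t$, the event $V(q_3,(x,t+h))<-C_1\delta t$ has probability $o(1)$, uniformly in $x$. By (2), replacing $x$ by the random $x_*$ adds at most $(2t+1)(1-p)^{h-1}$, which tends to zero.

Thus $V(q_3,o)\ge(\lambda_0-2\delta-C_1\delta)t$ with probability bounded away from zero. But $V(q_3,o)/t$ converges to a constant no larger than $(1+\delta)\lambda(0)$. Letting $\delta\to0$ gives $\lambda(0)\ge\lambda_0$.

*The speed.* Equations (4) and (11) give

$$-C\ell\ln(2\ell)\le\lambda(v)\le\min_{k\ge0}\,(2J\cosh k-k|v|),\qquad\ell=|v|+1/p .$$

These bounds yield the behaviour at large $|v|$. With concavity, they also give a unique positive zero $v_b\le3.02J$. Concavity between $0$ and $w=1/p$ gives

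$$v_b\ge\frac{w\,\lambda(0)}{\lambda(0)-\lambda(w)}\ge\frac{c\,p}{\ln(2/p)} .$$

This completes the proof of Theorem 2. ∎

***Finite perturbations :*** Once the copies differ appreciably somewhere, (3) no longer describes their difference. We avoid this problem by varying a single spin. Let $\sigma=|\mathbf S^a\times\mathbf S^b|$, which is at most $|\mathbf S^a-\mathbf S^b|$.

Take a marked point $q$ and a point $q'$ fewer than $2m$ ticks later, and let $\sigma,\sigma'$ be the values there. Condition on everything except the rotation $R$ at $q$. The spin of copy $b$ at $q'$ is then $F(R\mathbf S^b)$ for a smooth map $F$ from the sphere to $\mathbb R^3$. By Gronwall's inequality, the Hessian of $F$ is bounded by a deterministic $M=M(J,m)$. Put $g=\|DF(R\mathbf S^b)\|$. This equals $\|G(q',q)\|$ along copy $b$.

**Lemma 3.** *If $\sigma>0$, then*

$$\frac1{\sigma'}\le e^{\xi}\Big(\frac1{g\sigma}+\frac{5M}{g^2}\Big),\tag{13}$$

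*where $\xi\ge0$ has conditional tail $\mathbb P(\xi>u)\le Ce^{-u/3}$ with an absolute constant $C$.*

*Proof.* Given $R\mathbf S^a$, all of copy $a$ is fixed, and $R\mathbf S^b$ is uniform on a circle of radius $\sigma$. Let $f(\theta)$ be $F$ on this circle, and let $\mathbf e$ be the unit tangent to the circle. Then $|f'|=\sigma|DF\,\mathbf e|$ and

$$|f'|,\ |f''|\le\Lambda:=\sigma\max_\theta\|DF\|+M\sigma^2\le\sigma(g+5M\sigma).$$

For a fixed vector $\mathbf c$, consider $E=\{\theta:|f-\mathbf c|<s|f'|^2/\Lambda\}$. Take $\theta_0\in E$ and put $r=|f'(\theta_0)|/\Lambda\in(0,1]$. Within distance $r/2$ of $\theta_0$ we have $|f'|\le3r\Lambda/2$, and the component of $f'$ along $f'(\theta_0)$ is at least $r\Lambda/2$. So $E$ occupies length at most $9sr$ in this interval.

By Vitali's lemma, $E$ is covered by such intervals whose concentric fifths are disjoint. Hence $E$ has probability at most $45s$.

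Take $\mathbf c$ to be plus and minus the spin of copy $a$ at $q'$. The smaller of the two distances $|f-\mathbf c|$ is at most $\sqrt2\,\sigma'$. Moreover, given $R\mathbf S^b$, the direction $\mathbf e$ is uniform, so $|DF\,\mathbf e|\ge sg$ except with probability at most $s$. Therefore

$$\sigma'\ge\frac{s^3\sigma g^2}{\sqrt2\,(g+5M\sigma)}$$

with probability at least $1-91s$. Let $\xi$ be the least nonnegative number for which (13) holds. ∎

To prove Theorem 3, condition on $o$ and $(x,t)$ being marked. This does not change the law of $\sigma(x,t)$, and it multiplies exceptional probabilities by at most $p^{-2}$.

Use the blocks of (12), evaluated along copy $b$, which is in equilibrium. Number them $1,\dots,n$ *backwards* from $(x,t)$. Apply Lemma 3 between their marked endpoints, where $g=e^{V_j}$. Iterating (13) gives

$$\frac1{\sigma(x,t)}\le\frac{e^{-T_n}}{\sin\varepsilon}+5M\sum_{k=1}^ne^{-T_k-V_k},\qquad T_k=\sum_{j\le k}(V_j-\xi_j).\tag{14}$$

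Let $t_k\ge mk$ be the total duration of blocks $1,\dots,k$. Fix $\kappa'\in(\kappa,\lambda(v))$ and put $\delta=(\lambda(v)-\kappa')/4$. We need three estimates.

First, each $\xi_j$ is determined before the rotation that starts the next block in time. Successive conditioning gives $\langle\exp\sum_{j\le k}\xi_j/6\rangle\le C^k$. Hence $\sum_{j\le k}\xi_j\le C_2k$ except with probability $e^{-k}$, where $C_2$ is absolute. Choose $m>C_2/\delta$ and large enough for (12).

Second, (12) and Chebyshev's inequality give $\sum_{j\le k}V_j\ge(\lambda(v)-2\delta)t_k$ except with probability $O(1/k)$. Use this at perfect squares and at $k=n$, so that the probabilities are summable. Since $V_j\le4Jm$, comparing any other $k$ with the next of these values loses only $O(\sqrt k)$.

Third, (11) gives $V_k\ge-\kappa't_k/2$ except with probability $O(1/k^2)$.

Together these show that

$$T_k\ge\kappa't_k,\qquad T_k+V_k\ge\kappa'mk/2\qquad(k_0\le k\le n),$$

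outside an event whose probability tends to zero as $k_0\to\infty$, uniformly in $\varepsilon$ and in large $t$.

When these inequalities hold, the first term of (14) is at most $2$ for $\varepsilon\ge e^{-\kappa t}$, and the terms with $k\ge k_0$ have a bounded sum. The finitely many remaining terms are bounded in probability, by (11) and the tail bound on $\xi_j$. So $1/\sigma(x,t)$ is bounded in probability, uniformly in $\varepsilon$ and in large $t$. This proves Theorem 3. ∎

***The pulsed chain :*** During pulse $t$, the front spin $\mathbf r_t=\mathbf S_t(t)$ interacts with $\mathbf s_t=\mathbf S_{t+1}(t)$. The spins $\mathbf s_t$ are produced only by those pulses $n$ that act on bonds $(x,x+1)$ with $x\ge n+2$. Running just these pulses preserves the product measure. It leaves $\mathbf r_0$ at site $0$ and $\mathbf s_t$ at site $t+1$. Hence the $\mathbf s_t$ are independent and uniform, independent of $\mathbf r_0$, and common to both copies.

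Write a pair as $\mathbf r,\mathbf s=\cos\chi\,\mathbf m\pm\sin\chi\,\mathbf e$, with $\mathbf m,\mathbf e$ orthonormal and $0\le\chi\le\pi/2$. Then $y=\sin^2\chi$ is uniform on $[0,1]$. A pulse turns both spins about $\mathbf m$ through $\phi=-2J\cos\chi$. The new front spin is

$$\mathbf r'=\cos\chi\,\mathbf m-\sin\chi\,\mathbf e_\phi,\qquad\mathbf e_\phi=\cos\phi\,\mathbf e+\sin\phi\,\mathbf m\times\mathbf e .$$

Let $B=\partial\mathbf r'/\partial\mathbf r$. By isotropy, the successive stretching factors of $\mathbf z_t(t)$ are independent copies of $|B\mathbf n|$, with $\mathbf n$ a uniform unit tangent vector.

Move $\mathbf r$ away from $\mathbf s$ at unit speed. Then $\delta\chi=1/2$, $\delta\mathbf m=\mathbf e/2$, $\delta\mathbf e=-\mathbf m/2$ and $\delta\phi=J\sin\chi$. The component of $\delta\mathbf r'$ along $\mathbf m\times\mathbf e_\phi$ is $-f(y)$, where

$$f(y)=Jy+\tfrac12\cos\chi\sin\phi,\qquad f'(y)=J+\frac J2\Big(\frac{\sin\phi}{\phi}+\cos\phi\Big)\ge\frac J3 .$$

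Thus $\|B\|\ge J|y-y_0|/3$ for some $y_0\in[0,1]$. Since $B$ is bounded, $\ln|B\mathbf n|$ has finite variance. Using $\int_0^1\ln|y-y_0|\,dy\ge-1-\ln2$ and $\langle\ln|\cos\varphi|\rangle=-\ln2$, we find

$$\lambda_L=\langle\ln|B\mathbf n|\rangle\ge\ln(J/12e).$$

The stretching factor is not constant, because $\|B\|\le1$ for parallel spins and $\|B\|\ge J$ for antiparallel spins. Its logarithm therefore has nonzero variance, and Jensen's inequality gives $\lambda_D=\frac12\ln\langle|B\mathbf n|^2\rangle>\lambda_L$.

Isotropy also gives $\langle\mathbf r'\,|\,\mathbf r\rangle=\gamma\mathbf r$, where $\gamma=\langle\cos^2\chi-\sin^2\chi\cos\phi\rangle$ lies in $(-1,1)$. Hence $C(t,t)=\gamma^t$.

Finally, divide the pulses into blocks. Rotating both front spins by a common Haar rotation before each block does not change the law of their angle, so Lemma 3 applies. The block values $V_j$ are now independent and bounded above, with finite variance and mean at least $m_j\lambda_L$. The argument following (14) then applies unchanged. This proves Theorem 4. ∎

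***Summary :*** Arbitrarily rare rigid rotations are enough to turn the butterfly effect reported in [1] into a theorem for the infinite chain. Typical perturbations grow on every ray inside a cone of nonzero opening, and finite perturbations de-correlate the copies there, although the two-point function decays everywhere. With pulsed exchange, growth and ballistic de-correlation are proved on the edge of the cone, without noise and with spin conserved.

We have not proved chaos for (1) at $p=0$. The noise breaks the conservation laws, and our lower bounds vanish with $p$, so they do not explain the numerical values in [1]. It also remains to show that $D$ saturates at exactly $1$, that the nonlinear front moves no faster than $v_b$, and that fluctuations inside the cone follow the Kardar–Parisi–Zhang scaling proposed in [1].
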